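\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\rs}{{\restriction}}
\newcommand{\forces}{\Vdash}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Trivial automorphisms without large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Farah and Shelah that, in a forcing extension with $\fd=\aleph_1$, all isomorphisms between quotients of $\cP(\omega)$ by Borel ideals have continuous representations. The proof covers analytic ideals. It needs no measurable cardinal, which answers a question of theirs.

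The main point is that the ideal of sets on which an isomorphism is continuous can be shown directly to be analytic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cI$ and $\cJ$ be ideals on $\omega$ and let $\Phi\colon\cP(\omega)/\cI\to\cP(\omega)/\cJ$ be a homomorphism of Boolean algebras. A map $F\colon\cP(\omega)\to\cP(\omega)$ is a \emph{representation} of $\Phi$ if
\[
\Phi([x]_\cI)=[F(x)]_\cJ\qquad\text{for all }x\subseteq\omega.
\]
The rigidity problem asks how well $F$ can be chosen. One calls $\Phi$ \emph{trivial} if $F$ can be taken to be a homomorphism, and \emph{topologically trivial} if it can be taken to be continuous. If the sets $a$ such that the restriction of $\Phi$ to $\cP(a)/\cI$ has a continuous representation form a nonmeager ideal, then $\Phi$ is said to have a \emph{locally continuous representation}.

Under the Continuum Hypothesis, CH, the algebra $\cP(\omega)/\Fin$ has nontrivial automorphisms (\cite{Ru}). Shelah found a model in which it has none (\cite{Sh:b}). Forcing axioms were later shown to give rigidity for many other quotients (see \cite{Fa:AQ} and the survey \cite{FGVV}). Farah and Shelah (\cite{FaSh}) obtained continuous representations for isomorphisms between arbitrary Borel quotients by iterating creature forcings and random forcing. Ghasemi (\cite{Gha}) extended their theorem to FDD-algebras and simplified its proof, using Silver-like forcings and Zapletal's theory of definable iterations. Both proofs end by uniformizing a $\mathbf\Pi^1_2$ set, and for this they assume a measurable cardinal. Whether large cardinals are needed is asked in \cite[\S6]{FaSh} and \cite[\S7]{Gha}.

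We prove the following. It is \cite[Theorem~1]{FaSh} with the large cardinal removed and with analytic ideals in place of Borel ones.

\begin{theorem}\label{T}
There is a forcing extension in which the following hold for all analytic ideals $\cI$ and $\cJ$ on $\omega$.
\begin{enumerate}
\item All automorphisms of $\cP(\omega)/\cI$ have continuous representations.
\item All isomorphisms from $\cP(\omega)/\cI$ onto $\cP(\omega)/\cJ$ have continuous representations.
\item All homomorphisms from $\cP(\omega)/\cI$ into $\cP(\omega)/\cJ$ have locally continuous representations.
\item $\fd=\aleph_1$.
\end{enumerate}
Either one of $2^{\aleph_0}=2^{\aleph_1}$ and $2^{\aleph_0}<2^{\aleph_1}$ can be arranged as well.
\end{theorem}

The applications of this theorem in \cite{FaSh} therefore need no large cardinals either. Here is one.

\begin{corollary}
If ZFC is consistent, then it has a model in which the Calkin algebra has an outer automorphism and $\cP(\omega)/\Fin$ has only trivial automorphisms.
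\end{corollary}

\begin{proof}
An outer automorphism exists if $\fd=\aleph_1$ and $2^{\aleph_0}<2^{\aleph_1}$ (\cite[\S1]{Fa:All}), and topologically trivial automorphisms of $\cP(\omega)/\Fin$ are trivial (\cite{Ve}).
\end{proof}

\subsection{The plan}
We iterate one forcing, the lottery sum of random forcing and the `infinitely equal' forcing (\S\ref{S.Q}). All that we need to know about names is that, below a suitable condition, the relation `\emph{some} condition forces $(t,\dot z)\in A$' is analytic in $t$ whenever $A$ is analytic (Proposition~\ref{P.analytic}). This takes one fusion argument.

After reflecting $\Phi$ to an intermediate model we apply this fact twice, each time to a generic real and its image. With an infinitely equal real it shows that many restrictions of $\Phi$ have analytic graphs (Lemma~\ref{L.local}). With a random real it shows that, for an isomorphism $\Phi$, the ideal of all $b$ such that $\Phi(\cdot)\wedge[b]$ has a continuous representation is analytic (Lemma~\ref{L.global}). This ideal is nonmeager and includes $\Fin$, so it contains $\omega$.

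Several ideas are borrowed. The division into a local and a global step goes back to \cite{Sh:b}. The reflection argument, the use of a generic real that can copy any subset of a given set, and the use of random reals and their translates come from \cite{FaSh}. That a single Silver-like forcing can replace the creatures is observed in \cite{Gha}. Conditions of iterations are represented by compact sets in \cite{Kan} and, for the infinitely equal forcing, in \cite[\S3]{BaSh}. Proposition~\ref{P.analytic} is a form of Zapletal's `$\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$' property (\cite{Zap}), proved here from scratch.

What is new is the global step, and the way both steps are reduced to that one proposition. The argument uses no creatures, no subiterations, no theory of idealized forcing, and no regularity or uniformization of sets beyond the analytic ones.

\subsection{Notation and conventions}
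Ideals need not be proper and need not include $\Fin$. We write $x+y$ for the symmetric difference, $x=^\cJ y$ for $x+y\in\cJ$, and $\mu$ for the Haar measure on the group $(\cP(\omega),+)$. The space $\omega^\omega$ is ordered pointwise. Spaces of compact sets carry the Vietoris topology. Analytic sets and continuous maps are reinterpreted in forcing extensions through their codes, and the absoluteness theorems of Mostowski and Shoenfield are used freely.

Besides the measurability and the Baire property of analytic sets, we use four classical facts.
\begin{enumerate}
\item[(D1)] If $D\subseteq\cP(\omega)$ is comeager, then there are $s\subseteq\omega$ and a partition of $\omega$ into finite intervals $I_k$ such that $x\in D$ whenever $x\cap I_k=s\cap I_k$ for infinitely many $k$ (\cite[Theorem~2.2.4]{BaJu}).
\item[(D2)] An analytic subset of $\cP(\omega)^2$ with nonempty vertical sections is uniformized by a function whose restriction to some comeager set is continuous (Jankov--von Neumann; \cite[18.1 and 8.38]{Ke}).
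\item[(D3)] A nonmeager analytic ideal that includes $\Fin$ contains $\omega$. Indeed, it is a dense subgroup of $\cP(\omega)$, and it is open by Pettis's theorem (\cite[9.9]{Ke}).
\item[(D4)] If $T$ is Polish, $A\subseteq T\times\cP(\omega)$ is analytic and $\varepsilon\geq0$, then the set $\{t:\mu(A_t)>\varepsilon\}$ is analytic (\cite[29.26]{Ke}).
\end{enumerate}
The general facts on proper iterations that we use are listed in \S\ref{S.Ref}.

\section{Local triviality}

Call $F\colon\cP(\omega)\to\cP(\omega)$ a \emph{$\cJ$-homomorphism} if it preserves $+$ and $\cap$ modulo $\cJ$. Call it \emph{topologically trivial} if there is a continuous $f$ such that $f(x)=^\cJ F(x)$ for all $x$. If $F$ is a $\cJ$-homomorphism, then so are $x\mapsto F(x\cap a)$ and $x\mapsto F(x)\cap b$. Let
\begin{align*}
\Triv(F)&=\{a: x\mapsto F(x\cap a)\text{ is topologically trivial}\},\\
\Triv^*(F)&=\{b: x\mapsto F(x)\cap b\text{ is topologically trivial}\}.
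\end{align*}
Both sets are ideals, and the first includes $\Fin$. The next lemma is well known (cf.\ \cite[Lemma~1.3.2]{Fa:AQ}).

\begin{lemma}\label{L.graph}
If $F$ is a $\cJ$-homomorphism and the relation $y=^\cJ F(x)$ is analytic, then $F$ is topologically trivial.
\end{lemma}

\begin{proof}
By (D2) we may assume that the restriction of $F$ to a comeager set $D$ is continuous. Take $s$ and $(I_k)$ as in (D1), and let $a=\bigcup_k I_{2k}$. The continuous map
\[
x\mapsto F\bigl((x\cap a)\cup(s\setminus a)\bigr)\cap F(a)
\]
witnesses $a\in\Triv(F)$. In the same way $\omega\setminus a\in\Triv(F)$.
\end{proof}

\begin{lemma}\label{L.inverse}
Assume $\cI$ and $\cJ$ are analytic, $F$ represents an isomorphism from $\cP(\omega)/\cI$ onto $\cP(\omega)/\cJ$, and $F'$ represents its inverse. Then $\Triv(F')\subseteq\Triv^*(F)$.
\end{lemma}

\begin{proof}
Let $f$ witness $b\in\Triv(F')$. Then $y=^\cJ F(x)\cap b$ if and only if $y\setminus b\in\cJ$ and $f(y)=^\cI x\cap F'(b)$. Now apply Lemma~\ref{L.graph}.
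\end{proof}

\section{Cubes and positive sets}\label{S.Q}

Let $X=\prod_{n\geq1}\cP(n)$, and let $R$ be the disjoint union of the compact spaces $X$ and $\cP(\omega)$. We regard $\mu$ as a measure on $R$ that vanishes on $X$. A \emph{cube} is a set of the form
\[
\{t\in X: t(n)=s(n)\text{ for all }n\notin a\},
\]
where $s\in X$ and $a\subseteq\omega\setminus\{0\}$ is infinite. The elements of $a$ are its \emph{free coordinates}. A \emph{positive set} is a compact subset of $\cP(\omega)$ of positive measure.

The forcing $\bbQ$ consists of all cubes and all positive sets, ordered by inclusion. The cubes form the infinitely equal forcing, which is proper (\cite[\S7.4.C]{BaJu}), and the positive sets form random forcing. So $\bbQ$ is proper. It adds a point $\dot g\in R$, and each $q\in\bbQ$ forces $\dot g\in q$.

For a cube $q$ let $m_q\in\omega^\omega$ be the increasing enumeration of its free coordinates. For a positive set $q$ let $m_q$ be the constant function whose value is the least $k$ with $\mu(q)>2^{-k}$. Write $q\leq_np$ if $q\subseteq p$ and $m_q\rs n=m_p\rs n$.

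\begin{lemma}\label{L.step}
Assume $p\in\bbQ$, $n\in\omega$, and $p$ forces that $\tau$ belongs to a ground-model set $D$. Then there are $q\leq_np$ and a locally constant $\varphi\colon R\to D$ such that $q\forces\tau=\varphi(\dot g)$.
\end{lemma}

\begin{proof}
Disjoint compact subsets of $R$ are separated by clopen sets. So it suffices to find $q\leq_np$ that is a finite disjoint union of conditions deciding $\tau$.

If $p$ is a cube, go through the finitely many assignments of values to its first $n$ free coordinates. For each in turn, impose it on the current cube, shrink to a cube that decides $\tau$, and make those $n$ coordinates free again. Let $q$ be the last cube obtained.

If $p$ is a positive set, a maximal disjoint family of positive subsets of $p$ that decide $\tau$ covers almost all of $p$. Let $q$ be a union of finitely many of them with $\mu(q)>2^{-m_p(0)}$.
\end{proof}

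For $w\in\omega^\omega$, call a compact set $K\subseteq R$ \emph{$w$-large} if $\mu(K)\geq2^{-w(0)}$ or $K$ includes a cube $q$ with $m_q\leq w$. Such a set includes a condition, and its compact supersets are $w$-large.

\begin{lemma}\label{L.large}
\begin{enumerate}
\item The relation `$K$ is $w$-large' is closed in $(K,w)$.
\item If $K$ is compact and a $w$-large condition forces $\dot g\in K$, then $K$ is $w$-large.
\item Assume $p_0\supseteq p_1\supseteq\cdots$ are conditions, and for each $n$ the sequence $(m_{p_k}(n))_k$ is eventually constant with value at most $w(n)$. Then $\bigcap_kp_k$ is a $w$-large condition.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume $(K_i,w_i)\to(K,w)$ and $K_i$ is $w_i$-large. If the first alternative holds infinitely often, use $\mu(K)\geq\limsup_i\mu(K_i)$. Otherwise almost every $K_i$ includes a cube $q_i$ with $m_{q_i}\leq w_i$. Pick $s_i\in q_i$ and pass to a subsequence along which $m_{q_i}\to m\leq w$ and $s_i\to s$. The cubes $q_i$ then converge to the cube through $s$ whose free coordinates are enumerated by $m$, and this cube is included in $K$.

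(2) Call the condition $q$. No condition is included in $q\setminus K$. Hence this set is empty if $q$ is a cube, and null if $q$ is a positive set.

(3) For cubes, the intersection is a cube whose free coordinates are enumerated by $\lim_km_{p_k}$. For positive sets, it has measure at least $2^{-w(0)}$.
\end{proof}

\section{The iteration}

Let $\bbP_\alpha$, for $\alpha\leq\omega_2$, be the countable support iteration of $\bbQ$ of length $\alpha$, and let $\bbP=\bbP_{\omega_2}$. A condition is a function $p$ with countable domain such that $p\rs\xi\forces p(\xi)\in\bbQ$ for all $\xi\in\dom(p)$. From now on $\dot g=(\dot g_\xi:\xi<\omega_2)$ is the sequence of generic points.

\subsection{Fusion}
We say that $q\in\bbP_\alpha$ \emph{reads} a $\bbP_\alpha$-name $\tau$ if $q\forces\tau=\varphi(\dot g\rs\alpha)$ for some locally constant function $\varphi$ on $R^\alpha$ in the ground model. By compactness, $\varphi$ has finite range and depends on finitely many coordinates. For a finite $E\subseteq\dom(p)$ write $q\leq_{E,n}p$ if $q\leq p$ and $q\rs\xi\forces q(\xi)\leq_np(\xi)$ for all $\xi\in E$.

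\begin{lemma}\label{L.read}
Assume $p\in\bbP_\alpha$ forces that $\tau$ belongs to a given ground-model set, $E\subseteq\dom(p)$ is finite, and $n\in\omega$. Then some $q\leq_{E,n}p$ in $\bbP_\alpha$ reads $\tau$.
\end{lemma}

\begin{proof}
We use induction on $|E|$, for all $\alpha$, $p$ and $\tau$ at once. If $E$ is empty, let $q$ decide $\tau$. Otherwise let $\xi=\max E$, and let $D$ be the set of all $r\leq p$ that decide $\tau$. By density there is a $\bbP_{\xi+1}$-name $\dot r$ such that $p\rs(\xi+1)$ forces that $\dot r\in D$ and that $\dot r\rs(\xi+1)$ is in the generic filter.

Lemma~\ref{L.step}, applied in the extension by $\bbP_\xi$, gives names for a condition $q(\xi)\leq_np(\xi)$ and a locally constant $\dot\psi\colon R\to D$ such that $q(\xi)$ forces $\dot r=\dot\psi(\dot g_\xi)$. Such a function is coded by a finite list of clopen sets and elements of $D$, and this list is in the ground model. By the inductive hypothesis, some $q\rs\xi\leq_{E\cap\xi,n}p\rs\xi$ reads the list. Then $q\rs(\xi+1)$ reads $\dot r$. Let $r_1,\dots,r_j$ be the possible values of $\dot r$.

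For $\eta>\xi$ in $\bigcup_i\dom(r_i)$ let $q(\eta)$ name $\dot r(\eta)$ if $\eta\in\dom(\dot r)$, and $X$ otherwise. Then $q\leq_{E,n}p$, and $q$ forces that $\dot r$ is in the generic filter. Since each $r_i$ decides $\tau$, the condition $q$ reads $\tau$.
\end{proof}

Let $S\subseteq\omega_2$ be countable and let $K\subseteq R^S$ be compact. For $\xi\in S$ and $u\in R^S$ consider the fiber
\[
K_\xi(u)=\{v(\xi):v\in K\text{ and }v\rs\xi=u\rs\xi\}.
\]
It depends only on the coordinates of $u$ in $S\cap\xi$, so $K_\xi(\dot g)$ makes sense as a $\bbP_\xi$-name.

\begin{definition}
A nonempty compact set $K\subseteq R^S$ is \emph{thick} if there are $w_\xi\in\omega^\omega$, for $\xi\in S$, such that $K_\xi(u)$ is $w_\xi$-large for all $u\in K$ and $\xi\in S$.
\end{definition}

The projection of a thick set to a smaller set of coordinates is thick, because fibers can only grow.

\begin{lemma}\label{L.thick}
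The relation `$K_\xi(u)$ is $w$-large' is closed in $(K,u,w)$. The family of thick subsets of $R^S$ is analytic, and thick sets remain thick in forcing extensions.
\end{lemma}

\begin{proof}
If $(K^i,u^i)\to(K,u)$, then a subsequence of the fibers $K^i_\xi(u^i)$ converges to a subset of $K_\xi(u)$. So the first assertion follows from Lemma~\ref{L.large}(1). The quantifier $\forall u\in K$ preserves closedness, since if $K^i\to K$ then each $u\in K$ is a limit of points $u^i\in K^i$. Hence the relation `$(w_\xi)_{\xi\in S}$ witnesses that $K$ is thick' is closed. The remaining assertions follow by projection and absoluteness.
\end{proof}

\begin{lemma}\label{L.fusion}
Assume $p\in\bbP$ forces $\dot z\in\omega^\omega$. Then there is $q\leq p$ such that, with $S=\dom(q)$, the following hold.
\begin{enumerate}
\item $q\forces\dot z=h(\dot g\rs S)$ for some continuous $h\colon R^S\to\omega^\omega$.
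\item The smallest closed set $K\subseteq R^S$ such that $q\forces\dot g\rs S\in K$ is thick.
\item For every thick $L\subseteq K$, some $r\leq q$ forces $\dot g\rs S\in L$.
\end{enumerate}
\end{lemma}

The set $K$ exists: it is the intersection of the countably many clopen sets that $q$ forces to contain $\dot g\rs S$.

\begin{proof}
We choose conditions $p_k$ and increasing finite sets $E_k\subseteq\dom(p_k)$ such that $p_0=p$, $p_{k+1}\leq_{E_k,k}p_k$, and $\bigcup_kE_k=\bigcup_k\dom(p_k)$. Call this union $S$. By bookkeeping we arrange that each of the following countably many names is read at some step:
\begin{enumerate}
\item[(a)] the $\bbP$-names $\dot z(n)$;
\item[(b)] the $\bbP_\xi$-names $m_{p_k(\xi)}(n)$, for $\xi\in\dom(p_k)$;
\item[(c)] the $\bbP_\xi$-names for the truth value of `$p_k(\xi)\subseteq U$', for $\xi\in\dom(p_k)$ and clopen $U\subseteq R$.
\end{enumerate}
To read a $\bbP_\alpha$-name at step $k$, apply Lemma~\ref{L.read} to $p_k\rs\alpha$ and $E_k\cap\alpha$, and leave the rest of $p_k$ unchanged. Then add to the domain any missing coordinates on which the reading function depends.

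Let $q(\xi)$, for $\xi\in S$, name the intersection of the sets $p_k(\xi)$ that are defined. We check by induction on $\xi$ that $q\rs\xi$ is a condition below every $p_k\rs\xi$. Suppose this holds for some $\xi\in S$. Given $n$, fix $k>n$ with $\xi\in E_k$. Then $q\rs\xi$ forces $m_{p_j(\xi)}(n)=m_{p_k(\xi)}(n)$ for all $j\geq k$. By (b) this number has finitely many possible values; let $w_\xi(n)$ be the largest. By Lemma~\ref{L.large}(3),
\[
q\rs\xi\forces\text{`$q(\xi)$ is a $w_\xi$-large condition'},
\]
and the induction continues. Thus $q\leq p_k$ for all $k$, and (1) follows from (a).

(2) Fix $\xi\in S$. The statement $\dot g_\xi\in K_\xi(\dot g)$ is forced by $q$, and hence by $q\rs(\xi+1)$. By Lemma~\ref{L.large}(2), $q\rs\xi$ forces that $K_\xi(\dot g)$ is $w_\xi$-large. So $q$ forces $\dot g\rs S$ into the closed set $\{u:K_\xi(u)\text{ is $w_\xi$-large}\}$. By minimality, $K$ is included in this set.

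(3) We first show that for $\xi\in S$
\begin{equation}\label{E.fiber}
q\rs\xi\forces K_\xi(\dot g)\subseteq q(\xi).
\end{equation}
Let $\varphi$ be the function that reads the truth value of `$p_k(\xi)\subseteq U$'. By minimality, $K$ is included in the clopen set
\[
\{u\in R^S:\text{if $\varphi(u)$ is `true' then }u(\xi)\in U\}.
\]
Since $\varphi$ depends only on coordinates in $S\cap\xi$, the condition $q\rs\xi$ forces that $p_k(\xi)\subseteq U$ implies $K_\xi(\dot g)\subseteq U$. As $k$ and $U$ were arbitrary, \eqref{E.fiber} follows.

Now define $r$ with domain $S$ by recursion, so that $r\rs\xi\leq q\rs\xi$ and $r\rs\xi$ forces that $\dot g\rs(S\cap\xi)$ extends to an element of $L$. This requirement is preserved at limits because $L$ is compact. At $\xi\in S$, since $L$ is thick, $r\rs\xi$ forces that $L_\xi(\dot g)$ includes a condition. Let $r(\xi)$ name one. By \eqref{E.fiber} it is forced to be included in $q(\xi)$, so the requirement holds at $\xi+1$.
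\end{proof}

Since $h$ has compact range, $\bbP$ is $\omega^\omega$-bounding.

\subsection{A complexity estimate}

\begin{prop}\label{P.analytic}
Assume $p\in\bbP$ forces $\dot z\in\omega^\omega$. Then there is $q\leq p$ such that for every Polish space $T$ and every analytic $A\subseteq T\times\omega^\omega$ the set
\[
A^q=\{t\in T:\text{some $r\leq q$ forces }(t,\dot z)\in A\}
\]
is analytic.
\end{prop}

\begin{proof}
Take $q,S,h,K$ from Lemma~\ref{L.fusion}. Let $A$ be the projection of a closed set $C\subseteq T\times\omega^\omega\times\omega^\omega$. We claim that $t\in A^q$ if and only if there are a thick $L\subseteq K$ and $\ell\in\omega^\omega$ such that
\begin{equation}\label{E.closed}
(\forall u\in L)(\exists v\leq\ell)\ (t,h(u),v)\in C.
\end{equation}
Because $v$ is bounded, \eqref{E.closed} is a closed condition on $(t,L,\ell)$. So the claim and Lemma~\ref{L.thick} imply that $A^q$ is analytic.

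Given $L$ and $\ell$, some $r\leq q$ forces $\dot g\rs S\in L$. Since \eqref{E.closed} is absolute, $r$ forces $(t,\dot z)\in A$.

Conversely, assume $r\leq q$ forces $(t,\dot z,\dot v)\in C$ for a name $\dot v$. Apply Lemma~\ref{L.fusion} to $r$ and $\dot v$ to obtain $q'$, $S'\supseteq S$, $h'$ and $K'$. By the minimality of $K'$, every $u\in K'$ satisfies
\[
u\rs S\in K\quad\text{and}\quad(t,h(u\rs S),h'(u))\in C.
\]
Let $L$ be the projection of $K'$ to $R^S$, and let $\ell$ bound the range of $h'$.
\end{proof}

We apply this to names for elements of $\cP(\omega)^2$, identified with a closed subset of $\omega^\omega$.

\subsection{Reflection}\label{S.Ref}
Assume CH, let $G\subseteq\bbP$ be generic, and write $G_\alpha=G\cap\bbP_\alpha$. Since $\bbQ$ is proper and has size $2^{\aleph_0}$, the general theory of countable support iterations gives the following (\cite[Chapter~III]{Sh:f}, \cite[\S2]{Ab}, \cite[\S5]{Bau}).
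\begin{enumerate}
\item[(I1)] $\bbP$ is proper, has the $\aleph_2$-cc, and has a dense subset of size $\aleph_2$.
\item[(I2)] If $\alpha\leq\omega_2$ has uncountable cofinality, then each real of $V[G_\alpha]$ lies in $V[G_\beta]$ for some $\beta<\alpha$.
\item[(I3)] If $\alpha<\omega_2$, then $V[G_\alpha]$ satisfies CH, and $\bbP/G_\alpha$ is equivalent to $\bbP$ as defined in $V[G_\alpha]$.
\end{enumerate}

\begin{definition}
A function $F\colon\cP(\omega)\to\cP(\omega)$ is \emph{extendible} if there is a name $\dot F$ such that $\bbP$ forces
\[
(H(\aleph_1)^V,\in,F)\prec(H(\aleph_1),\in,\dot F).
\]
\end{definition}

For an analytic ideal $\cJ$, the statements `$F$ is a $\cJ$-homomorphism', `$f$ witnesses $a\in\Triv(F)$' and `$\Triv(F)$ is nonmeager' are first-order over $(H(\aleph_1),\in,F)$, with $a$ and codes for $\cJ$ and $f$ as parameters. The same holds for $\Triv^*$.

\begin{lemma}\label{L.reflect}
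Assume CH. In $V[G]$ let $F\colon\cP(\omega)\to\cP(\omega)$ and $z\subseteq\omega$. Then there is $\alpha<\omega_2$ such that $V[G_\alpha]$ contains $z$ and $F_\alpha=F\rs V[G_\alpha]$, the function $F_\alpha$ is extendible in $V[G_\alpha]$, and
\begin{equation}\label{E.elem}
(H(\aleph_1)^{V[G_\alpha]},\in,F_\alpha)\prec(H(\aleph_1)^{V[G]},\in,F).
\end{equation}
\end{lemma}

\begin{proof}
Fix names $\dot z$ and $\dot F$, the latter forced by every condition to be a function from $\cP(\omega)$ to itself. For a large regular $\theta$ choose $N\prec H(\theta)$ of size $\aleph_1$, closed under $\omega$-sequences and containing $\bbP$, $\dot z$ and $\dot F$. Then $\alpha=N\cap\omega_2$ is an ordinal of cofinality $\omega_1$.

By the $\aleph_2$-cc, every antichain in $N$ is included in $N\cap\bbP\subseteq\bbP_\alpha$. So the nice names for reals that belong to $N$ are $\bbP_\alpha$-names. Conversely, each real of $V[G_\alpha]$ has a name in $N$, because it lies in some $V[G_\beta]$ with $\beta<\alpha$, and $N$ contains a name for an $\omega_1$-enumeration of the reals of $V[G_\beta]$. Thus $N[G]$ and $V[G_\alpha]$ have the same reals, and hence the same hereditarily countable sets. Now \eqref{E.elem} follows from $N[G]\prec H(\theta)^{V[G]}$.

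In $V$ choose, for each nice name $\sigma\in N$ for a real, a nice name $\sigma'\in N$ for $\dot F(\sigma)$. Evaluating the pairs $(\sigma,\sigma')$ by $G_\alpha$ gives $F_\alpha$. So $F_\alpha$ belongs to $V[G_\alpha]$ and depends only on $G_\alpha$. The argument applies to every generic filter extending $G_\alpha$, so \eqref{E.elem} is forced by $\bbP/G_\alpha$. By (I3), $F_\alpha$ is extendible in $V[G_\alpha]$.
\end{proof}

\subsection{From local to global triviality}
The two lemmas of this subsection do not use CH. Note that if $0\in\dom(q)$, then $q(0)$ is a ground-model condition, and shrinking it gives an extension of $q$.

\begin{lemma}\label{L.local}
If $\cJ$ is analytic and $F$ is an extendible $\cJ$-homomorphism, then $\Triv(F)$ is nonmeager.
\end{lemma}

\begin{proof}
Fix a partition of $\omega$ into intervals $I_k=[n_k,n_{k+1})$. Since $\Triv(F)$ is closed under subsets, by (D1) it suffices to find in it a union of infinitely many $I_k$.

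Let $p$ have domain $\{0\}$, with $p(0)$ a cube whose free coordinates are $n_1,n_2,\dots$. Below $p$ consider the names
\[
\dot x=\bigcup_k\bigl(\dot g_0(n_{k+1})\cap I_k\bigr),\qquad\dot y=\dot F(\dot x).
\]
Take $q\leq p$ from Proposition~\ref{P.analytic} for $(\dot x,\dot y)$. Split the set of $k$ such that $n_{k+1}$ is free in $q(0)$ into two infinite parts. Let $B$ be one of them and let $a=\bigcup_{k\in B}I_k$.

For every $c\subseteq\omega$ some $r\leq q$ forces $\dot x\cap a=c\cap a$: shrink $q(0)$ by giving the coordinate $n_{k+1}$ the value $c\cap I_k$ for all $k\in B$. Every condition that forces this equality also forces
\[
\dot y\cap F(a)=^\cJ\dot F(\dot x\cap a)=F(c\cap a).
\]
Therefore $d=^\cJ F(c\cap a)$ holds if and only if
\[
\text{some $r\leq q$ forces that $\dot x\cap a=c\cap a$ and $\dot y\cap F(a)=^\cJ d$.}
\]
By the choice of $q$ this relation is analytic in $(c,d)$. Lemma~\ref{L.graph} gives $a\in\Triv(F)$.
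\end{proof}

\begin{lemma}\label{L.global}
Assume $\cJ$ is analytic and $F$ is an extendible $\cJ$-homomorphism. If $\Triv^*(F)$ is nonmeager and includes $\Fin$, then $F$ is topologically trivial.
\end{lemma}

\begin{proof}
By (D3) it suffices to show that $\Triv^*(F)$ is analytic.

Let $p$ have domain $\{0\}$, with $p(0)=\cP(\omega)$. Below $p$ let $\dot x=\dot g_0$ be the random real and let $\dot y=\dot F(\dot x)$. Take $q\leq p$ from Proposition~\ref{P.analytic} for $(\dot x,\dot y)$, and let
\[
\cA=\{b:\text{for some continuous $f$, some $r\leq q$ forces }\dot y\cap b=^\cJ f(\dot x)\}.
\]
The continuous maps from $\cP(\omega)$ to itself form a Polish space, so $\cA$ is analytic. A witness for $b\in\Triv^*(F)$ is forced to witness $b\in\Triv^*(\dot F)$, so $\Triv^*(F)\subseteq\cA$. It remains to prove the reverse inclusion.

Let $f$ and $r$ witness $b\in\cA$. Write $K=r(0)$ and $F_b(x)=F(x)\cap b$. We claim that for every $e\in\Triv^*(F)$,
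\begin{equation}\label{E.ae}
f(x)\cap e=^\cJ F_b(x)\cap e\quad\text{for almost all }x\in K.
\end{equation}
Indeed, let $f_e$ witness $e\in\Triv^*(F)$. Then $r$ forces
\[
f(\dot x)\cap e=^\cJ\dot y\cap b\cap e=^\cJ f_e(\dot x)\cap b.
\]
So the analytic set $\{x:f(x)\cap e=^\cJ f_e(x)\cap b\}$ meets every positive subset of $K$. Being measurable, it contains almost all of $K$. This proves \eqref{E.ae}.

By continuity of $c\mapsto\mu(K\cap(K+c))$, there is $n$ such that $K^c=K\cap(K+c)$ has positive measure for all $c\subseteq\omega\setminus n$. Fix such a $c$ and consider
\[
\cE=\bigl\{e:\bigl(f(x)+f(x+c)+F_b(c)\bigr)\cap e\in\cJ\text{ for almost all }x\in K^c\bigr\}.
\]
This is an ideal. Its definition involves $F$ only through the single real $F_b(c)$, so it is analytic by (D4). It includes $\Triv^*(F)$: apply \eqref{E.ae} to $x$ and to $x+c$, and use $F_b(x)+F_b(x+c)=^\cJ F_b(c)$. By (D3) we have $\omega\in\cE$, that is,
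\[
f(x)+f(x+c)=^\cJ F_b(c)\quad\text{for almost all }x\in K^c.
\]
Hence for all $c\subseteq\omega\setminus n$ and $d\subseteq\omega$,
\[
d=^\cJ F_b(c)\iff\mu\{x\in K^c:f(x)+f(x+c)=^\cJ d\}>0.
\]
The right-hand side is analytic in $(c,d)$ by (D4). Lemma~\ref{L.graph} gives $\omega\setminus n\in\Triv(F_b)$. This ideal includes $\Fin$, so it contains $\omega$, and therefore $b\in\Triv^*(F)$.
\end{proof}

\section{Proof of Theorem~\ref{T}}

After a preliminary collapse we may assume CH and $2^{\aleph_1}=\aleph_2$. If $2^{\aleph_0}<2^{\aleph_1}$ is wanted in the final model, next add $\aleph_3$ subsets of $\omega_1$ with countable conditions. This preserves CH and makes $2^{\aleph_1}\geq\aleph_3$. In either case call the resulting model $V$, and let $G\subseteq\bbP$ be generic over it.

By (I1) cardinals are preserved, and counting nice names shows that the value of $2^{\aleph_1}$ is unchanged. Every stage adds a real, so $2^{\aleph_0}=\aleph_2$ in $V[G]$ by (I2) and (I3). This gives the desired cardinal arithmetic. Since $\bbP$ is $\omega^\omega$-bounding and $V$ satisfies CH, we also have (4).

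Work in $V[G]$, and let $F$ represent a homomorphism from $\cP(\omega)/\cI$ into $\cP(\omega)/\cJ$, where $\cI$ and $\cJ$ are analytic. Apply Lemma~\ref{L.reflect} to $F$ and a code for $\cJ$. In $V[G_\alpha]$ the function $F_\alpha$ is an extendible $\cJ$-homomorphism, so $\Triv(F_\alpha)$ is nonmeager there by Lemma~\ref{L.local}. By \eqref{E.elem}, $\Triv(F)$ is nonmeager in $V[G]$. This proves (3).

Now assume that $F$ represents an isomorphism. By (3) applied to its inverse and by Lemma~\ref{L.inverse}, $\Triv^*(F)$ is nonmeager and includes $\Fin$. By \eqref{E.elem} the same holds for $\Triv^*(F_\alpha)$ in $V[G_\alpha]$. So $F_\alpha$ is topologically trivial there by Lemma~\ref{L.global}, and by \eqref{E.elem} again $F$ is topologically trivial in $V[G]$. This proves (2), and (1) is a special case.\qed

\section{Concluding remarks}

Invertibility entered only through Lemma~\ref{L.inverse}. The proof thus shows that in $V[G]$, for analytic $\cJ$, a $\cJ$-homomorphism $F$ is topologically trivial exactly when $\Triv^*(F)$ is nonmeager and includes $\Fin$. One cannot put $\Triv(F)$ in place of $\Triv^*(F)$ here. A nonprincipal ultrafilter gives an endomorphism of $\cP(\omega)/\Fin$ with range $\{0,1\}$ that has a locally continuous representation but no continuous one.

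We have not considered the extension to universally Baire ideals, which is obtained in \cite{FaSh} from a proper class of Woodin cardinals. Since Proposition~\ref{P.analytic} depends on the particular iteration, the argument also says nothing about whether forcing axioms imply clause (2) of Theorem~\ref{T}.

\end{document}
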